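\documentclass[11pt]{article}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqn}{\mathbb{F}_{q^n}}
\newcommand{\fqt}{\mathbb{F}_{q^t}}
\newcommand{\Zn}{\mathbb{Z}_n}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Sharp bounds and classifications for the weight distribution of linear sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
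We bound the number of points of large weight in an $\fq$-linear set $L_U$ of rank $k$ in $\PG(1,q^n)$. Put $\theta_i=(q^i-1)/(q-1)$ for $i\geq 0$ and $\theta_i=0$ for $i<0$. We prove that the weights satisfy $\sum_P\theta_{w(P)-j}\leq\theta_{k-2j}$, unless $U$ is so close to a vector space over a larger field that $j$ is forced into a gap of the weight spectrum. There is no restriction on $q$, $n$, $k$ or $j$, and both the bound and the exceptional condition are sharp. The case $j=1$ contains the lower bound on the size of a linear set. For $n$ prime we extend the inequality to all dimensions, and on the line we classify the cases of equality for $k\leq n$ and $2\leq j\leq(k-3)/2$. For a product of two subspaces we obtain a linear analogue of Pollard's addition theorem in every extension of finite fields.
\end{abstract}

\section{Introduction}

Fix a prime power $q$ and an integer $n\geq2$, and let $U$ be a $k$-dimensional $\fq$-subspace of $V=\fqn^r$. The points of $\PG(r-1,q^n)$ spanned by nonzero vectors of $U$ form the \textbf{linear set} $L_U$ of \textbf{rank} $k$. A point $P$, regarded as a subspace of $V$, has \textbf{weight} $w(P)=\dim_{\fq}(U\cap P)$. Weights control the blocking sets and rank metric codes attached to $U$; see the surveys \cite{LV,Polverino}.

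We ask how many points of large weight a linear set can have. With $\theta_i$ as in the abstract, put
\[
\Phi_j=\Phi_j(U)=\sum_P\theta_{w(P)-j}\qquad(j\geq0),
\]
where $P$ runs over all points. These numbers determine the weight distribution, and
\[
\Phi_0=\theta_k,\qquad |L_U|=\theta_k-q\Phi_1 .
\]
De Beule and Van de Voorde \cite{DBV} proved that a linear set of $\PG(1,q^n)$ with a point of weight one has at least $q^{k-1}+1$ points. In our notation this reads $\Phi_1\leq\theta_{k-2}$. For $k=n$ it goes back to the theorem on directions determined by a function \cite{Ball,BBBSS}. Jena and Van de Voorde \cite{JV} constructed a large family attaining the bound, and Adriaensen and Santonastaso \cite{AS} studied the problem in higher dimension.

Less is known about the points of larger weight. Napolitano, Polverino, Santonastaso and Zullo \cite{NPSZ} considered linear sets with two points whose weights add up to $k$. For $n$ prime, they bounded the number of points having the smaller of these two weights by the linear Kneser theorem, and they treated equality by the linear Vosper theorem. They also showed that subfields produce minimum size linear sets with new weight spectra. The other weights in this setting are described in \cite{VZ}, and the case $k=n=5$ is settled in \cite{DBVV}. To our knowledge, no sharp bound on $\Phi_j$ with $j\geq2$ was known for arbitrary linear sets.

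Our main result gives such a bound for every $j$. For a divisor $t$ of $n$, let $[j]_t\in\{0,\ldots,t-1\}$ be the residue of $j$ modulo $t$. For an $\fqt$-subspace $Y$ of $V$, put
\[
d^+=\dim_{\fq}U/(U\cap Y),\qquad d^-=\dim_{\fq}Y/(U\cap Y).
\]

\begin{theorem}\label{th:main}
Let $U$ be a $k$-dimensional $\fq$-subspace of $\fqn^2$ and let $j\geq0$. Then
\begin{equation}\label{eq:main}
\Phi_j(U)\leq\theta_{k-2j},
\end{equation}
or there are a divisor $t$ of $n$ and an $\fqt$-subspace $Y$ of $\fqn^2$ such that
\begin{equation}\label{eq:exc}
d^+<[j]_t<t-d^-.
\end{equation}
\end{theorem}

Condition \eqref{eq:exc} has a simple meaning. For each point $P$, the number $\dim_{\fq}(Y\cap P)$ is a multiple of $t$, and $w(P)$ lies at most $d^-$ below it and at most $d^+$ above it. So $Y$ forces gaps in the weight spectrum of $L_U$, and \eqref{eq:main} can fail only inside such a gap. In particular, \eqref{eq:main} holds whenever $j$ is the weight of a point. We also prove the following.
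\begin{itemize}
\item[(A)] The examples of \cite{JV} attain \eqref{eq:main} simultaneously for all $j$ up to the smaller of their two parameters. Every residue allowed by \eqref{eq:exc} is a true exception for suitable $U$ (Section \ref{sec:con}).
\item[(B)] For $n$ prime the inequality extends to $\PG(r-1,q^n)$ (Theorem \ref{th:dim}).
\item[(C)] For $n$ prime, $k\leq n$ and $2\leq j\leq(k-3)/2$, equality for a single $j$ forces $U$ to be one of the examples of \cite{JV}, unless some point has weight $k-j$ (Theorem \ref{th:eq}). No pair of complementary weights is assumed.
\item[(D)] For $U=S\times T$, Theorem \ref{th:main} is a linear analogue of Pollard's theorem \cite{Pollard} (Theorem \ref{th:pollard}).
\end{itemize}

The proof of Theorem \ref{th:main} uses no addition theorem. For (C) we need the following two results. The first is due to Hou, Leung and Xiang \cite{HLX} (see also \cite{BSZ18}), and the second to Bachoc, Serra and Z\'emor \cite[Theorem 3]{BSZ17}.

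\begin{theorem}\label{th:vosper}
Let $n$ be prime, let $G,S$ be nonzero $\fq$-subspaces of $\fqn$, and let $\langle GS\rangle$ be the $\fq$-span of their products.
\begin{itemize}
\item[(a)] $\dim\langle GS\rangle\geq\min\{n,\dim G+\dim S-1\}$.
\item[(b)] If $\dim G,\dim S\geq2$ and $\dim\langle GS\rangle=\dim G+\dim S-1\leq n-2$, then $G$ and $S$ have bases which are geometric progressions with a common ratio.
\end{itemize}
\end{theorem}

We count points as zeros of a Moore-type determinant, in the spirit of the R\'edei polynomial argument of \cite{DBV}. The difficulty is to show that one of these determinants is nonzero. We collect them in a Pfaffian, as Lov\'asz did for matroid parity, and show that its vanishing, together with the failure of \eqref{eq:main}, produces a subfield. This step is modelled on the Gallai--Edmonds decomposition (see \cite{LP} for both) and on the kernels of Toeplitz matrices \cite{Io}. The tangent space computation in Section \ref{sec:eq} follows the pattern of Martens' theorem on special divisors \cite{ACGH}.

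\section{Preliminaries}

Unless stated otherwise, $V=\fqn^2$ and $U$ is an $\fq$-subspace of $V$ of dimension $k$.

\subsection{Linear sets}

Let $N_i$ be the number of points of weight $i$. Distinct points $P,Q$ satisfy $w(P)+w(Q)\leq k$. Since $\theta_i=q\theta_{i-1}+1$ for $i\geq1$, we have, for $j\geq1$,
\begin{equation}\label{eq:rec}
\Phi_{j-1}=q\Phi_j+\sum_{i\geq j}N_i\leq(q+1)\Phi_j+N_j .
\end{equation}
We shall combine this with
\begin{equation}\label{eq:step}
(q+1)\theta_i<\theta_{i+2}\qquad(i\geq0).
\end{equation}

\begin{theorem}[{\cite[Theorem 2.7]{JV}}]\label{th:JV}
Let $\lambda\in\fqn\setminus\fq$ have degree $s$ over $\fq$, let $1\leq k_1\leq k_2$ with $k=k_1+k_2\leq s+1$, and let
\begin{equation}\label{eq:poly}
U=\langle1,\lambda,\ldots,\lambda^{k_1-1}\rangle_{\fq}\times\langle1,\lambda,\ldots,\lambda^{k_2-1}\rangle_{\fq}.
\end{equation}
For $1\leq i\leq k_1$, exactly $q^{k-2i+1}+1$ points have weight at least $i$.
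\end{theorem}

\subsection{Duality and conjugates}

Let $U^\perp$ be the orthogonal complement of $U$ for the alternating form $\mathrm{Tr}_{q^n/q}\det(u,\xi)$ on $V$. Every point is its own complement, so $\dim_{\fq}(U^\perp\cap P)=n-k+w(P)$.

Let $K$ be an algebraic closure of $\fq$. The word \emph{general} means outside a proper Zariski closed subset. We index coordinates by $\Zn$, and an \emph{interval} is a set of cyclically consecutive indices. We identify $u\in V$ with $(u^{q^a})_{a\in\Zn}\in(K^2)^n$, and we write $U_K$ for the $K$-span of $U$. The same notation is used for subspaces of $\fqn$, which span subspaces of the algebra $K^n$.

The operation $U\mapsto U_K$ preserves dimensions, sums and intersections. The space $(U^\perp)_K$ is the complement of $U_K$ for the form $\sum_a\det(u_a,\xi_a)$. The algebra $(\fqt)_K$ consists of the vectors that are constant on residue classes modulo $t$. By Galois descent, the spaces $U_K$ are exactly the $K$-subspaces stable under
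\[
\sigma\colon(u_a)_a\longmapsto(u_{a-1}^q)_a .
\]

\begin{lemma}\label{lem:shift}
In a matroid of rank $d$ on $\Zn$ that is invariant under $a\mapsto a+1$, every interval of length $d$ is a basis.
\end{lemma}
\begin{proof}
Let $[0,i-1]$ be the longest independent interval starting at $0$. If $i<n$, it spans $i$. By invariance it then spans $i+1,i+2,\ldots$, so $i=d$.
\end{proof}

For instance, if $S\subseteq\fqn$ has dimension $d$, then any $d$ consecutive coordinates are independent on $S_K$. The lemma also applies to the algebraic dependence of functions $f_a$ on a $\sigma$-stable irreducible variety, provided that $f_{a+1}(\sigma z)=f_a(z)^q$.

\section{Bounds on the weight distribution}

\subsection{Counting with determinants}

For each $a\in\Zn$, let $y_a=\langle v_a\rangle$ be a variable point of $\PG(1,K)$, and consider the linear form $\omega_a(u)=\det(u_a,v_a)$ on $U_K$. To \emph{evaluate at} a point $P=\langle v\rangle$ of $\PG(1,q^n)$ means to put $v_a=v^{q^a}$.

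Let $I,B\subseteq\Zn$ be disjoint, with $|I|+2|B|=k$. Let $D_{I,B}$ be the determinant of the following $k$ linear forms on $U_K$: the forms $\omega_a$ for $a\in I$, and the two coordinates of $u_b$ for $b\in B$. It is multilinear in the $v_a$ with $a\in I$. We call $I$ \textbf{admissible} if $D_{I,B}\neq0$ for some $B$. Admissibility is preserved by translations of $\Zn$.

\begin{lemma}\label{lem:count}
Let $Z\subseteq U_K$ be a subspace of dimension $h\leq n$ on which the determinant of $\omega_0,\ldots,\omega_{h-1}$ is not identically zero. Substituting $v_a=v^{q^a}$, with $v$ variable, gives a nonzero binary form of degree $\theta_h$. It vanishes at each point $P$ to order at least $\theta_d$, where $d=\dim(Z\cap P_K)$.

In particular, if an interval of length $k-2j$ is admissible, then $\Phi_j\leq\theta_{k-2j}$.
\end{lemma}
\begin{proof}
The sums of distinct powers of $q$ are distinct. So the substitution sends distinct multilinear monomials to distinct monomials, and the resulting form is nonzero.

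Let $P=\langle v'\rangle$, and choose a basis of $Z$ that starts with a basis of $Z\cap P_K$. In the corresponding $d$ columns, the entries of row $a$ are multiples of $\det(v',v)^{q^a}$. Hence every term of the determinant vanishes at $P$ to order at least $1+q+\cdots+q^{d-1}$.

For the last assertion take $I=[0,k-2j-1]$ and $D_{I,B}\neq0$, and put $Z=\{u\in U_K: u_b=0\text{ for }b\in B\}$. Each condition $u_b=0$ is a single linear condition on $P_K$. Thus $\dim(Z\cap P_K)\geq w(P)-j$ for every $P$.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $P$ have weight $w\leq k/2$. Let $I$ be an interval of length $k-2w$ and let $B$ consist of the next $w$ indices. Then $D_{I,B}(P)\neq0$. In particular $\Phi_w\leq\theta_{k-2w}$.
\end{lemma}
\begin{proof}
Let $P=\langle v\rangle$. The space $T=\{\det(u,v):u\in U\}$ has dimension $k-w\leq n$. Suppose that $u\in U_K$ is killed by all the forms defining $D_{I,B}(P)$. Its image in $T_K$ vanishes on the interval $I\cup B$ of length $k-w$, so it is zero by Lemma \ref{lem:shift}. Thus $u\in(U\cap P)_K$. As $u$ vanishes on $w$ consecutive indices, the same lemma gives $u=0$.
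\end{proof}

\subsection{An alternating system}

On $K^2\times K^2$ consider the quadratic form $\det(u,\xi)$ and its polar form
\[
\langle(u,\xi),(u',\xi')\rangle=\det(u,\xi')+\det(u',\xi).
\]
The form $\det$ vanishes on two families of planes:
\[
y\times y\quad(y\in\PG(1,K)),\qquad\qquad\{(u,cu):u\in K^2\}\quad(c\in K).
\]
Planes from different families meet in dimension one, and a nonzero vector lies in at most one plane of each family. Summing over $\Zn$ gives a nondegenerate bilinear form on $(K^2\times K^2)^n$, for which
\[
M=U_K\times(U^\perp)_K
\]
satisfies $M=M^\perp$ and $\dim M=2n$. We write the elements of $M$ as $z=(u,\xi)$, with components $z_a=(u_a,\xi_a)$.

Given $I\subseteq\Zn$, choose a parameter $x_a=y_a$ for each $a\in I$ and a parameter $x_a=c_a$ for each $a\notin I$. Define
\[
R_I(x)=\{z\in M:\ z_a\in y_a\times y_a\text{ for }a\in I,\quad \xi_a=c_au_a\text{ for }a\notin I\}.
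\]
To \emph{switch} at $a$ means to add $a$ to $I$ or remove it from $I$, with a new parameter at $a$ and the same parameters elsewhere.

\begin{lemma}\label{lem:pf}
\begin{itemize}
\item[(a)] $\dim R_I(x)\equiv k+|I|\pmod2$. If $k+|I|$ is even, then $R_I(x)=0$ if and only if
\[
\Pf_I(x)=\sum_B\pm D_{I,B}(y)\prod_{b\in B}c_b\neq0 .
\]
Thus $I$ is admissible if and only if $R_I(x)=0$ for some $x$, or equivalently for general $x$.
\item[(b)] A switch at $a$ changes $\dim R_I(x)$ by exactly one. If some $z\in R_I(x)$ has $z_a\neq0$ and the new parameter is general, then the new space is a hyperplane of $R_I(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\xi_a=e_av_a$ for $a\in I$. Then $R_I(x)$ is identified with the radical of the alternating form
\[
\bigl((u',e'),(u,e)\bigr)\longmapsto\sum_{a\notin I}c_a\det(u'_a,u_a)+\sum_{a\in I}\bigl(e_a\omega_a(u')-e'_a\omega_a(u)\bigr)
\]
on $U_K\oplus K^I$. This gives the parity. The form is a sum of $n$ decomposable $2$-forms, so its Pfaffian is the sum of the wedge products of $(k+|I|)/2$ of them. A nonzero product must use every $a\in I$. This gives the formula for $\Pf_I$.

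For (b), the old and the new plane at $a$ meet in dimension one. So the intersection of the old and the new space has codimension at most one in each of them, and the first assertion follows from parity. If the new plane does not contain $z_a$, the new space must be the smaller one.
\end{proof}

\subsection{The system at a point}

In this subsection and the next, $P$ is a point of weight $w$ with $\max\{0,k-n\}<w\leq k/2$, and $h=k-2w$. Put
\[
M_P=(U\cap P)_K\times(U^\perp\cap P)_K .
\]
Both factors are nonzero, and $\dim M_P=n-h$. For $z\in M$ with all components nonzero, put
\[
A(z)=\{\mu\in K^n:\mu z\in M\},
\]
where $(\mu z)_a=\mu_az_a$. Let $m(P)$ be the dimension of $A(z)$ for general $z\in M_P$. This is also the least value of $\dim A(z)$ on $M_P$. The maps $\mu\mapsto\mu u$ and $\mu\mapsto\mu\xi$ embed $A(z)$ in the two factors of $M_P$. Hence $m(P)\geq1$ and $h+2m(P)\leq n$.

\begin{lemma}\label{lem:local}
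Let $m=m(P)$.
\begin{itemize}
\item[(a)] If $J$ is an interval of length $h+m$ and $c$ is general, then $R_J(P,c)=A(z)z$ for a general vector $z$ of $M_P$.
\item[(b)] The intervals of length $h+2m$ are admissible. Hence \eqref{eq:main} holds for $j=w-m$.
\item[(c)] Let $I$ be an interval of length $h+1$, and let $a\notin I$ be at distance at most $m-1$ from $I$. Then every $D_{I\cup\{a\},B}$ vanishes when the variables in $I$ are evaluated at $P$, whatever the value of $y_a$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) On $M_P$ define functions $c_a$ by $\xi_a=c_au_a$. The fibre of $z\mapsto(c_a)_a$ through a general $z$ is open in $A(z)z$. So the image has dimension $n-h-m$. By Lemma \ref{lem:shift}, the $n-h-m$ functions $c_a$ with $a\notin J$ are algebraically independent. For general $c$, therefore, $R_J(P,c)$ contains a general $z\in M_P$, and with it the $m$-dimensional space $A(z)z$. On the other hand, $J$ arises from an interval of length $h$ by $m$ switches. Lemmas \ref{lem:exact} and \ref{lem:pf} give $\dim R_J(P,c)\leq m$.

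(b) By Lemma \ref{lem:shift}, any $m$ consecutive coordinates are independent on $A(z)$ for general $z\in M_P$. Start from the space in (a) and switch at the $m$ indices following $J$, using general parameters. By Lemma \ref{lem:pf}(b), each switch replaces the current space by its hyperplane of vectors vanishing at that index. We end with the zero space.

(c) Choose an interval $J\supseteq I\cup\{a\}$ of length $h+m$. For general $c$, the space $R_J(P,c)=A(z)z$ contains a nonzero vector that vanishes on the $m-1$ indices of $J\setminus I$. This vector lies in $R_{I\cup\{a\}}$ for all values of the parameters on $J\setminus I$. So $\Pf_{I\cup\{a\}}(P,y_a,c)$ vanishes identically in $y_a$ and $c$.
\end{proof}

\subsection{Finding the subfield}

All the spaces $R_I(x)$, and also $M_P$, lie in the $\sigma$-stable variety
\[
\cC=\{z\in M:\det(u_a,\xi_a)=0\text{ for all }a\}.
\]
If $z\in\cC$ has all components nonzero, these equations define the tangent space
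\begin{equation}\label{eq:tangent}
M\cap(K^nz)^\perp=(M+K^nz)^\perp,\qquad\text{of dimension }n+\dim A(z).
\end{equation}

\begin{lemma}\label{lem:comp}
Let $m=m(P)$ and let $J$ be an interval of length $h+m$. Assume that $\dim R_J(x)\geq m$ for all $x$. Let $\cZ$ be the closure of the union of those $R_J(x)$ that have dimension $m$. Then $\cZ$ is a $\sigma$-stable irreducible component of $\cC$, it has dimension $n+m$, and it contains $M_P$. For general $x$ and general $z\in R_J(x)$, we have $R_J(x)=A(z)z$, and the tangent space of $\cZ$ at $z$ is \eqref{eq:tangent}.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:local}(a), there is $x^0=(P,c)$ with $R_J(x^0)=A(z^0)z^0$, where $z^0\in M_P$ is general. So the spaces $R_J(x)$ of dimension $m$ form a vector bundle over a nonempty open subset of the $n$-dimensional parameter space. A vector with all components nonzero, such as $z^0$, determines its parameters. Hence $\cZ$ is irreducible of dimension $n+m$.

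By \eqref{eq:tangent}, the tangent space of $\cC$ at $z^0$ has the same dimension. Thus $\cC$ is smooth at $z^0$, and $\cZ$ is its only component through $z^0$. It follows that $M_P\subseteq\cZ$. The component $\sigma\cZ$ contains $\sigma M_P=M_P$, so $\sigma\cZ=\cZ$.

For general $z\in\cZ$ we have $\dim A(z)\leq m$ by semicontinuity, and $\dim A(z)\geq m$ by \eqref{eq:tangent}. Since $A(z)z\subseteq R_J(x)$, the remaining assertions follow.
\end{proof}

\begin{proposition}\label{prop:field}
Under the assumption of Lemma \ref{lem:comp}, there are a divisor $t$ of $n$ and an $\fqt$-subspace $Y$ of $V$ such that
\[
d^++d^-\leq t-m\qquad\text{and}\qquad w+d^-\equiv0\pmod t .
\]
\end{proposition}
\begin{proof}
Using $\mathrm{SL}(2,q^n)$, we may assume that $P=\langle(1,0)\rangle$. Throughout, $x$ is general and $z$ is a general vector of $R_J(x)$. Write
\[
z_a=\alpha_a\cdot(v_a,c_av_a),\qquad v_a=(1,y_a),
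\]
where now $y_a\in K$ and $\alpha_a\neq0$. One of $y_a,c_a$ is the parameter $x_a$. Call the other one $x_a^*$. Since $R_J(x)=A(z)z$, it is a rational function of $x$. For $z'\in R_J(x')$, with the obvious notation, we have
\begin{equation}\label{eq:pair}
\langle z_a,z'_a\rangle=\alpha_a\alpha'_a(x_a-x'_a)(x_a^*-x_a'^*),\qquad\sum_a\langle z_a,z'_a\rangle=0 .
\end{equation}

\emph{Step 1: blocks.} If $x$ and $x'$ differ only at $a$, then \eqref{eq:pair} shows that $x_a^*$ does not depend on $x_a$. If they differ only at $a$ and $b$, it gives
\begin{equation}\label{eq:two}
\alpha_a\alpha'_a(x_a-x'_a)(x_a^*-x_a'^*)=-\alpha_b\alpha'_b(x_b-x'_b)(x_b^*-x_b'^*).
\end{equation}
Hence $x_a^*$ depends on $x_b$ if and only if $x_b^*$ depends on $x_a$. In that case we join $a$ and $b$ by an edge. We call the connected components of this graph \emph{blocks}.

Let $a,b$ be adjacent vertices in a block $C$. By \eqref{eq:two}, the ratio $\alpha_a/\alpha_b$ is a function $\varphi(x)$ of $x$ alone, and $\varphi(x)\varphi(x')$ involves no variable outside $C$. Putting $x'=x$ shows that $\varphi^2$, and hence $\varphi$, involves no such variable. Consequently
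\begin{equation}\label{eq:blocks}
z=\sum_C\gamma_C\,\zeta_C(x_C),\qquad\gamma_C\in K^*,
\end{equation}
where $C$ runs over the blocks, and the vector $\zeta_C$ is supported on $C$ and depends only on the parameters $x_C$ indexed by $C$.

The closure of the image of $\cZ$ under $z\mapsto(y_a,c_a)_a$ is the closure of the graph of $x\mapsto x^*$. It is the product of its projections to the coordinates in $C$ and to those outside $C$ exactly when $C$ is a union of blocks. As $\cZ$ is $\sigma$-stable, the partition into blocks is invariant under translation. So the blocks are the residue classes modulo some divisor $t$ of $n$. Put $E=(\fqt)_K$. By \eqref{eq:blocks}, $A(z)\subseteq E$.

\emph{Step 2: a constant subspace.} The space
\[
M^+=M+Ez=M+\sum_CK\zeta_C(x_C)
\]
has dimension $2n+t-m$. Since $z\in M$, equation \eqref{eq:blocks} shows that any one summand $K\zeta_C$ may be omitted. So $M^+$ does not depend on $x_C$, for any $C$. It is therefore the same for all general $x$.

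Let $N\subseteq M$ be the linear span of $\cZ$. Then $EN\subseteq M^+$. We claim that
\begin{equation}\label{eq:Nperp}
N^\perp=M^+ .
\end{equation}
A general $z\in\cZ$ is orthogonal to $M+K^nz$, which contains $M^+$. Hence $M^+\subseteq N^\perp$. Conversely, $N$ contains the tangent space \eqref{eq:tangent}, so $N^\perp\subseteq M+K^nz$. Since $M\subseteq N^\perp$, it remains to show that $\mu z\in N^\perp$ implies $\mu\in E$. Let $a,b$ be adjacent, and let $x'$ differ from $x$ only at $a$ and $b$. Then $\langle z_a,z'_a\rangle=-\langle z_b,z'_b\rangle\neq0$, and all other terms in \eqref{eq:pair} vanish. From $\langle\mu z,z'\rangle=0$ we get $\mu_a=\mu_b$. So $\mu$ is constant on blocks, which proves \eqref{eq:Nperp}.

\emph{Step 3: the subspace $Y$.} The maps $(u,\xi)\mapsto(u,\gamma\xi)$ with $\gamma\in K^*$ form a connected group acting on $\cC$, so they preserve $\cZ$. As $\cZ$ is also $\sigma$-stable, we have
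\[
N=(U_1)_K\times(U_2)_K,\qquad M^+=N^\perp=(U_2^\perp)_K\times(U_1^\perp)_K,
\]
for some $\fq$-subspaces $U_1\subseteq U$ and $U_2\subseteq U^\perp$. Let $Y$ be the $\fqt$-span of $U_1$. The inclusion $EN\subseteq M^+$ gives $U_1\subseteq Y\subseteq U_2^\perp$. Hence
\[
d^++d^-\leq\dim U/U_1+\dim U_2^\perp/U=\dim M^+/M=t-m .
\]

Finally, let $z^0\in M_P$ be general. The space $M+Ez^0$ lies in $M^+$ and has dimension at least $2n+t-m$, so it equals $M^+$. Let $Y_0$ be the $\fqt$-span of $U\cap P$. Projecting to the first factor gives $U_2^\perp\subseteq U+Y_0$. Also $Y_0\subseteq Y$, because $M_P\subseteq N$. Thus $U+Y=U+Y_0$. As $U\cap Y_0=U\cap P$, we get $d^-=\dim_{\fq}Y_0-w$, and $t$ divides $\dim_{\fq}Y_0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Suppose that \eqref{eq:main} fails. Then $j\geq1$, and some point has weight greater than $j$. Let $w$ be the least such weight, so that $j<w\leq n$.

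If $j<k-n$, then \eqref{eq:exc} holds with $t=n$ and $Y=V$. If $2w>k$, then only one point $P$ has weight greater than $j$, and $\Phi_j=\theta_{w-j}$. The failure of \eqref{eq:main} means that $k-w<j<w$, which is \eqref{eq:exc} with $t=n$ and $Y=P$.

We may therefore assume that $\max\{0,k-n\}\leq j<w\leq k/2$. Put $h=k-2w$, and let $m$ be the minimum of $m(P)$ over the points of weight $w$. No weight lies strictly between $j$ and $w$. By \eqref{eq:rec} and \eqref{eq:step}, if \eqref{eq:main} held at some level $i$ with $j<i<w$, it would hold at level $i-1$, and eventually at $j$. So it fails at all the levels $j,\ldots,w-1$. With Lemma \ref{lem:local}(b), this gives
\begin{equation}\label{eq:fail}
w-m<j<w\qquad\text{and}\qquad\Phi_{w-1}>\theta_{h+2}.
\end{equation}

Let $I=[0,h]$, and let $a\notin I$ be at distance at most $m-1$ from $I$. We claim that $I\cup\{a\}$ is not admissible. Suppose that $D_{I\cup\{a\},B}\neq0$, so $|B|=w-1$. Fix a general $y_a$ and apply Lemma \ref{lem:count} to
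\[
Z=\{u\in U_K:\ \omega_a(u)=0,\ u_b=0\text{ for }b\in B\}.
\]
We obtain a nonzero form of degree $\theta_{h+1}$ that vanishes at each point $Q$ to order at least $\theta_{w(Q)-w}$. By Lemma \ref{lem:local}(c), it also vanishes at every point of weight $w$. Hence $\Phi_w+N_w\leq\theta_{h+1}$. Now \eqref{eq:rec} and Lemma \ref{lem:exact} give
\[
\Phi_{w-1}\leq q\Phi_w+(\Phi_w+N_w)\leq q\theta_h+\theta_{h+1}\leq\theta_{h+2},
\]
contrary to \eqref{eq:fail}. This proves the claim.

The interval $[1,h]$ is admissible by Lemma \ref{lem:exact}. So for general $x$, the space $R_I(x)$ is spanned by a single vector $z$. We have $z_0\neq0$, since otherwise $z$ would lie in $R_{[1,h]}$ for general parameters. By the claim and Lemma \ref{lem:pf}(b), $z_a=0$ for every $a\notin I$ at distance at most $m-1$ from $I$. The same statements hold for the translates of $I$.

Now let $J=[0,h+m-1]$ and take general parameters for $J$. For $0\leq s\leq m-1$, let $z^{(s)}$ span $R_{I+s}$, where we keep these parameters except on $J\setminus(I+s)$ and choose general ones there. The vector $z^{(s)}$ vanishes on $J\setminus(I+s)$, so it belongs to $R_J$. It vanishes at $0,\ldots,s-1$ but not at $s$. These $m$ vectors are therefore independent. Thus $\dim R_J(x)\geq m$ for general $x$, and hence for all $x$.

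Apply Proposition \ref{prop:field} at a point $P$ of weight $w$ with $m(P)=m$. It gives $j\equiv t-d^--(w-j)\pmod t$, and by \eqref{eq:fail}
\[
d^+\leq t-d^--m<t-d^--(w-j)<t-d^- .
\]
This is \eqref{eq:exc}. \qed

\begin{remark}
For $j=1$, condition \eqref{eq:exc} says that $U$ has codimension at most $t-2$ in an $\fqt$-subspace $Y$. Then $L_U=L_Y$, and no point has weight one. So this case contains the bound of \cite{DBV}. On the line, it also gives the conclusion of Csajb\'ok, Marino and Pepe \cite{CMP} that a linear set without points of weight one is linear over a larger field, without their assumption $q\geq n$.
\end{remark}

\subsection{The $n$ prime case}

\begin{corollary}\label{cor:prime}
Let $n$ be prime, and let $w_{\max}$ be the largest weight of $L_U\subseteq\PG(1,q^n)$. Then $\Phi_j\leq\theta_{k-2j}$ whenever $\max\{0,k-n\}\leq j\leq k-w_{\max}$.
\end{corollary}
\begin{proof}
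We may assume that $j<n$. In \eqref{eq:exc} we must have $t=n$, so $Y$ is $0$, a point $P$, or $V$. These cases require $j>k$, $j>k-w(P)$ and $j<k-n$, respectively.
\end{proof}

We pass to higher dimension by projecting from a point, as in \cite{AS,DBV}.

\begin{theorem}\label{th:dim}
Let $n$ be prime and let $U$ be an $\fq$-subspace of $V=\fqn^r$. For $j\geq0$ put
\[
\delta_j=\max_\Omega\bigl(\dim_{\fq}(U\cap\Omega)-j\dim_{\fqn}\Omega\bigr),
\]
where $\Omega$ runs over all $\fqn$-subspaces of $V$. If $\delta_j\leq n-j$, then $\Phi_j(U)\leq\theta_{\delta_j}$.
\end{theorem}
\begin{proof}
Let $f(\Omega)$ be the quantity being maximised. The case $r=1$ is trivial. For $r=2$ the hypothesis gives $j\geq k-n$. If $j\leq k-w_{\max}$ we apply Corollary \ref{cor:prime}. Otherwise at most one point contributes to $\Phi_j$, and the bound is clear.

Let $r\geq3$ and use induction. We may assume that some point $P$ has $d=f(P)>0$. Let $\ell$ be a line through $P$. Every other point $Q$ of $\ell$ satisfies $f(Q)\leq f(\ell)-d$. So the maximum of $f$ on the subspaces of $\ell$ is $\max\{d,f(\ell)\}$. The case $r=2$ gives
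\[
\sum_{Q\in\ell,\ Q\neq P}\theta_{f(Q)}\leq\theta_{\max\{d,f(\ell)\}}-\theta_d=q^d\theta_{f(\ell)-d}.
\]
For the subspace $(U+P)/P$ of $V/P$, the function corresponding to $f$ takes the value $f(\Omega)-d$ at $\Omega/P$. Its maximum is at most $\delta_j-d$. Summing over $\ell$ and using induction, we get $\Phi_j(U)\leq\theta_d+q^d\theta_{\delta_j-d}=\theta_{\delta_j}$.
\end{proof}

\begin{remark}
If $L_U$ spans $\PG(r-1,q^n)$, then $\delta_1=k-r$. For $n$ prime and $k\leq n+r-1$, the case $j=1$ therefore reads $|L_U|\geq q^{k-1}+\cdots+q^{k-r+1}+1$. This bound was conjectured in \cite{JV} and proved in \cite{AS} for $q\geq n$.
\end{remark}

\section{Constructions}\label{sec:con}

For the subspaces \eqref{eq:poly}, Theorem \ref{th:JV} and the identity in \eqref{eq:rec} give, by induction from $\Phi_0=\theta_k$,
\begin{equation}\label{eq:sharp}
\Phi_j=\theta_{k-2j}\qquad(0\leq j\leq k_1).
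\end{equation}
So the bound \eqref{eq:main} cannot be lowered. The same subspaces, taken over an intermediate field, show that the range in \eqref{eq:exc} cannot be narrowed.

\begin{proposition}
Let $t$ divide $n$, and let $j,d^+,d^-$ be nonnegative integers satisfying \eqref{eq:exc}. Write $j=(v-1)t+[j]_t$, and suppose that $2v\leq\kappa\leq n/t$. Let $Y$ be a subspace \eqref{eq:poly} formed over $\fqt$, with $\lambda$ generating $\fqn$ and with parameters $v$ and $\kappa-v$. Then \eqref{eq:main} fails for every $U$ that has the given values of $d^+$ and $d^-$ with respect to $Y$.
\end{proposition}
\begin{proof}
We have $k=\kappa t+d^+-d^-$. By Theorem \ref{th:JV}, more than $q^{t(\kappa-2v+1)}$ points meet $Y$ in $\fq$-dimension at least $vt$. Each of them has weight at least $vt-d^->j$ in $L_U$. Hence
\[
\Phi_j>q^{t(\kappa-2v+1)}q^{vt-d^--j-1}=q^{k-2j+[j]_t-d^+-1}\geq q^{k-2j}>\theta_{k-2j}.\qedhere
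\]
\end{proof}

\begin{example}
Let $n>4$ be a multiple of $4$. Let $S$ be an $\mathbb F_{q^4}$-hyperplane of $\fqn$, let $b\in\fqn\setminus S$, and let $\mu$ generate $\mathbb F_{q^4}$ over $\fq$. It is shown in \cite[Section 4]{NPSZ} that
\[
U=(S\oplus b\fq)\times\langle1,\mu,\mu^2\rangle_{\fq}
\]
defines a linear set of rank $n$ and minimum size. It has one point of weight $n-3$ and $q^{n-4}$ points of weight $3$, and all its other points have weight one. Equality holds in \eqref{eq:main} for $j=1$ and $j=3$, while $\Phi_2=q^{n-4}+\theta_{n-5}>\theta_{n-4}$. The subspace responsible is $Y=S\times\mathbb F_{q^4}$, for which $d^+=d^-=1$.
\end{example}

\section{More on the equality case}\label{sec:eq}

The classification in \cite[Section 3.2]{NPSZ} assumes two points of complementary weights. We now show that a single equality in \eqref{eq:main} produces such points.

\begin{theorem}\label{th:eq}
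Let $n$ be prime, $k\leq n$ and $2\leq j\leq(k-3)/2$. Then $\Phi_j(U)=\theta_{k-2j}$ if and only if one of the following holds:
\begin{enumerate}
\item some point has weight $k-j$;
\item $U$ is $\mathrm{GL}(2,q^n)$-equivalent to a subspace \eqref{eq:poly} with $k_1>j$.
\end{enumerate}
In the second case $L_U$ has minimum size $q^{k-1}+1$.
\end{theorem}
\begin{proof}
In the first case all other points have weight at most $j$, so equality holds. In the second case it holds by \eqref{eq:sharp}.

Conversely, assume that equality holds and that no point has weight $k-j$. Then at least two points have weight greater than $j$, so Corollary \ref{cor:prime} applies at level $j+1$. If $N_{j+1}$ were zero, then \eqref{eq:rec} and \eqref{eq:step} would give $\Phi_j<\theta_{k-2j}$. So there is a point $P$ of weight $w=j+1$, and $h=k-2w\geq1$. We may assume that $P=\langle(1,0)\rangle$ and write
\[
U=\{(s+f(\tau),\tau):s\in S,\ \tau\in T\},
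\]
where $\dim S=j+1$, $\dim T=h+j+1$, and $f$ is an $\fq$-linear map of $\fqn$.

\emph{Step 1: $m(P)=1$.} Write $U^\perp\cap P=S'\times\{0\}$. The linear set defined by $S\times S'$ has rank $k'=n-h$. By Corollary \ref{cor:prime} it has more than $q^{k'-1}$ points. Since $\theta_{k'}/(q+1)<q^{k'-1}$, one of them has weight one. It is of the form $\langle(s,s')\rangle$ with $s,s'\neq0$, because $\dim S,\dim S'\geq2$. The vector $z=((s,0),(s',0))\in M_P$ has $\dim A(z)=1$.

By parity, Lemma \ref{lem:comp} now applies with $J=[0,h]$. It gives a $\sigma$-stable variety $\cZ\supseteq M_P$ of dimension $n+1$. On $\cZ$, the functions $y_a$ ($a\in J$) and $c_a$ ($a\notin J$) are algebraically independent.

\emph{Step 2: a family of points of weight $w$.} The interval $I=[0,h+1]$ is admissible by Lemma \ref{lem:local}(b). Since $\Phi_j=\theta_{h+2}$, the zeros counted in Lemma \ref{lem:count} account for the whole degree. So all nonzero $D_{I,B}$ give binary forms with the same zeros and multiplicities, and these $D_{I,B}$ are proportional. Thus $\Pf_I=D(y)D'(c)$ with $D,D'\neq0$.

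A general $z\in\cZ$ lies in $R_I$ for its own values of $y$ and $c$, so $\Pf_I$ vanishes on $\cZ$. The factor $D'$ does not, by independence of the $c_a$. Hence $y_0,\ldots,y_{h+1}$ are dependent on $\cZ$. Let $\cH$ be the closure of the image of $\cZ$ under $z\mapsto(y_a)_a$. By Lemma \ref{lem:shift}, $\dim\cH=h+1$. Also $\cH$ contains the point $y=0$, which corresponds to $P$.

Let $d(y)$ be the dimension of the space of $u\in U_K$ with $u_a\in\langle(1,y_a)\rangle$ for all $a$. The corresponding subspace of $(U^\perp)_K$ has dimension $n-k+d(y)$. The general fibre of $\cZ$ over $\cH$ has dimension $n-h$ and lies in the product of these two spaces. Therefore $d(y)\geq w$ on $\cH$.

Extend $f$ linearly to $K^n$. The vector $(s+f(\tau),\tau)$ satisfies the conditions above if and only if $\tau=y(s+f(\tau))$. Near $y=0$, this means $\tau=(1-yf)^{-1}(ys)$. So $d(y)\geq w=\dim S$ means that
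\begin{equation}\label{eq:local}
(1-yf)^{-1}(ys)=ys+yf(ys)+\cdots\in T_K\qquad\text{for all }s\in S_K .
\end{equation}

\emph{Step 3: first order.} By \eqref{eq:local}, the tangent space of $\cH$ at $0$ lies in $G_K$, where $G=\{g\in\fqn:gS\subseteq T\}$. Hence $\dim G\geq h+1$. Since $\dim T\leq n-2$, Theorem \ref{th:vosper}(a) gives $\dim G=h+1$ and $\langle GS\rangle=T$. In particular, $\cH$ is smooth at $0$ with tangent space $G_K$.

Now Theorem \ref{th:vosper}(b) applies. After rescaling the two coordinates of $V$, there is $\lambda\in\fqn\setminus\fq$ such that
\[
G=\Pi_h,\qquad S=\Pi_j,\qquad T=\Pi_{h+j},\qquad\text{where }\Pi_i=\langle1,\lambda,\ldots,\lambda^i\rangle_{\fq}.
\]
For $i<n$ we regard $(\Pi_i)_K$ as the space of polynomials over $K$ of degree at most $i$ in $\lambda$.

\emph{Step 4: second order.} Every $g\in G_K$ is tangent to a formal curve $y=\varepsilon g+\varepsilon^2g_2+\cdots$ in $\cH$. The coefficient of $\varepsilon^2$ in \eqref{eq:local} gives $g_2s+gf(gs)\in T_K$ for all $s\in S_K$. Put $\Delta(\tau)=f(\lambda\tau)-\lambda f(\tau)$. Subtracting $\lambda$ times the relation for $s$ from the relation for $\lambda s$, we get
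\begin{equation}\label{eq:second}
g\,\Delta(gs)\in(\Pi_{h+j+1})_K\qquad\text{for }g\in(\Pi_h)_K,\ s\in(\Pi_{j-1})_K .
\end{equation}

Let $\tau$ be a polynomial of degree $h+j-1$ with distinct roots. We show by downward induction on $i\leq h$ that $g\Delta(\tau)\in(\Pi_{i+j+1})_K$ for every divisor $g$ of $\tau$ of degree $i$. For $i=h$ this is \eqref{eq:second}. If $i<h$, then $\tau/g$ has degree at least $j\geq2$, so it has two distinct roots $\alpha,\beta$. Put $e=g\Delta(\tau)$. By induction, $(\lambda-\alpha)e$ and $(\lambda-\beta)e$ lie in $(\Pi_{i+j+2})_K$, and hence so do $e$ and $\lambda e$. As $i+j+3\leq k-j<n$, it follows that $e\in(\Pi_{i+j+1})_K$.

Such polynomials $\tau$ span $(\Pi_{h+j-1})_K$. The case $i=0$ thus gives $\Delta(\Pi_{h+j-1})\subseteq\Pi_{j+1}$.

\emph{Step 5: splitting.} A vector $(s+f(\tau),\tau)$ of $U$ belongs to $U'=U\cap\lambda^{-1}U$ if and only if $\tau\in\Pi_{h+j-1}$ and $\lambda s-\Delta(\tau)\in\Pi_j$. By Step 4, the second requirement is a single linear condition. So $\dim U'=k-2$.

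Consider the two injective maps $U'\to U$ given by inclusion and by multiplication by $\lambda$. The space $U$ contains no nonzero $\lambda$-stable subspace, since that would give a point of weight $n\geq k$. So Kronecker's normal form \cite[Chapter XII]{Gant} of this pencil consists of exactly two blocks, each of the shape $\fq^{\,i}\to\fq^{\,i+1}$. In other words, $U$ has a basis
\[
u_1,\lambda u_1,\ldots,\lambda^{k_1-1}u_1,\quad u_2,\lambda u_2,\ldots,\lambda^{k_2-1}u_2\qquad(k_1\leq k_2).
\]
The vectors $u_1,u_2$ span $V$, so $U$ is equivalent to \eqref{eq:poly}. Finally $k_1>j$, because two points have weight greater than $j$.
\end{proof}

\section{Pairs of subspaces}

Let $X,X'\subseteq\mathbb Z_p$ with $p$ prime, and let $\rho(x)=|X\cap(x+X')|$. Pollard's theorem \cite{Pollard} is equivalent to
\[
\sum_x\max\{\rho(x)-j,0\}\leq(|X|-j)(|X'|-j)
\]
for $\max\{0,|X|+|X'|-p\}\leq j\leq\min\{|X|,|X'|\}$. Its equality cases are determined in \cite{NOOS}. Versions for general abelian groups, with additional terms in the bound, are given in \cite{GR,Gry}. For extensions of finite fields we obtain the exact analogue, together with the exceptions caused by subfields.

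\begin{theorem}\label{th:pollard}
Let $S,T$ be $\fq$-subspaces of $\fqn$ of dimensions $s,s'$, and let $0\leq j\leq\min\{s,s'\}$. Then
\begin{equation}\label{eq:pollard}
\sum_{x\in\fqn^*/\fq^*}\theta_{\dim(S\cap xT)-j}\leq\theta_{s-j}\,\theta_{s'-j},
\end{equation}
or there are a divisor $t$ of $n$ and $\fqt$-subspaces $S_0,T_0$ of $\fqn$ such that
\[
\dim\frac{S}{S\cap S_0}+\dim\frac{T}{T\cap T_0}<[j]_t<t-\dim\frac{S_0}{S\cap S_0}-\dim\frac{T_0}{T\cap T_0},
\]
where all dimensions are over $\fq$. If $n$ is prime, then \eqref{eq:pollard} holds whenever $j\geq s+s'-n$.
\end{theorem}
\begin{proof}
Take $U=S\times T$. The points $\langle(1,0)\rangle$ and $\langle(0,1)\rangle$ have weights $s$ and $s'$, and for $x\neq0$ the point $\langle(x,1)\rangle$ has weight $\dim(S\cap xT)$. Since
\[
\theta_{s+s'-2j}-\theta_{s-j}-\theta_{s'-j}=(q-1)\theta_{s-j}\theta_{s'-j},
\]
the inequalities \eqref{eq:pollard} and \eqref{eq:main} are equivalent.

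If $Y$ satisfies \eqref{eq:exc}, let $S_0=\{x:(x,0)\in Y\}$ and let $T_0$ be the second projection of $Y$. Then $S_0\times T_0$ has the same dimension as $Y$, and it meets $U$ in at least the same dimension. So it also satisfies \eqref{eq:exc}. The last assertion is Corollary \ref{cor:prime}.
\end{proof}

For $n$ prime, Theorem \ref{th:vosper}(a) is the extreme case of \eqref{eq:pollard}: apply it to the pair $\langle GS\rangle$, $S$ with $j=\dim S-1$. Taken together, the levels $j$ also bound the multiplicative energy.

\begin{corollary}
Let $n$ be prime and let $s,s'\geq1$ with $s+s'\leq n+1$. Among all pairs of $\fq$-subspaces $S,T$ of $\fqn$ of dimensions $s,s'$, the number of solutions of $x_1y_2=x_2y_1$ with $x_1,x_2\in S$ and $y_1,y_2\in T$ is maximised by $S=\langle1,\ldots,\lambda^{s-1}\rangle_{\fq}$ and $T=\langle1,\ldots,\lambda^{s'-1}\rangle_{\fq}$, for any $\lambda\in\fqn\setminus\fq$.
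\end{corollary}
\begin{proof}
The number of solutions with a zero entry depends only on $s$ and $s'$. The number of the remaining solutions is $\sum_{x\neq0}(q^{\dim(S\cap xT)}-1)^2$. For $i\geq0$ we have
\[
(q^i-1)^2=(q-1)^2\theta_i+(q-1)(q^2-1)\sum_{j\geq1}q^{2j-1}\theta_{i-j}.
\]
The sum in \eqref{eq:pollard} is the same for all pairs when $j=0$, and it vanishes when $j\geq\min\{s,s'\}$. For every other $j$ it is maximised by the given pair, by Theorem \ref{th:pollard} and \eqref{eq:sharp}.
\end{proof}

Two questions are left open for composite $n$. One is to classify the cases of equality in \eqref{eq:main} for $j\geq2$, where the constructions of \cite{NPSZ} give further examples. The other is to find the analogue of condition \eqref{eq:exc} for Theorem \ref{th:dim}.

\begin{thebibliography}{99}
\small

\bibitem{AS} S. Adriaensen and P. Santonastaso, On the minimum size of linear sets, arXiv:2301.13001.

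\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, \emph{Geometry of Algebraic Curves I}, Springer, 1985.

\bibitem{BSZ17} C. Bachoc, O. Serra and G. Z\'emor, An analogue of Vosper's theorem for extension fields, \emph{Math. Proc. Cambridge Philos. Soc.} 163 (2017), 423--452.

\bibitem{BSZ18} C. Bachoc, O. Serra and G. Z\'emor, Revisiting Kneser's theorem for field extensions, \emph{Combinatorica} 38 (2018), 759--777.

\bibitem{Ball} S. Ball, The number of directions determined by a function over a finite field, \emph{J. Combin. Theory Ser. A} 104 (2003), 341--350.

\bibitem{BBBSS} A. Blokhuis, S. Ball, A. E. Brouwer, L. Storme and T. Sz\H{o}nyi, On the number of slopes of the graph of a function defined on a finite field, \emph{J. Combin. Theory Ser. A} 86 (1999), 187--196.

\bibitem{CMP} B. Csajb\'ok, G. Marino and V. Pepe, On the maximum field of linearity of linear sets, \emph{Bull. Lond. Math. Soc.} 56 (2024).

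\bibitem{DBV} J. De Beule and G. Van de Voorde, The minimum size of a linear set, \emph{J. Combin. Theory Ser. A} 164 (2019), 109--124.

\bibitem{DBVV} M. De Boeck and G. Van de Voorde, The weight distributions of linear sets in $\PG(1,q^5)$, \emph{Finite Fields Appl.} 82 (2022).

\bibitem{Gant} F. R. Gantmacher, \emph{The Theory of Matrices}, Vol. 2, Chelsea, 1959.

\bibitem{GR} B. Green and I. Z. Ruzsa, Sum-free sets in abelian groups, \emph{Israel J. Math.} 147 (2005), 157--188.

\bibitem{Gry} D. J. Grynkiewicz, On extending Pollard's theorem for $t$-representable sums, \emph{Israel J. Math.} 177 (2010), 413--439.

\bibitem{HLX} X.-D. Hou, K. H. Leung and Q. Xiang, A generalization of an addition theorem of Kneser, \emph{J. Number Theory} 97 (2002), 1--9.

\bibitem{Io} I. S. Iohvidov, \emph{Hankel and Toeplitz Matrices and Forms}, Birkh\"auser, 1982.

\bibitem{JV} D. Jena and G. Van de Voorde, On linear sets of minimum size, \emph{Discrete Math.} 344 (2021), 112230.

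\bibitem{LV} M. Lavrauw and G. Van de Voorde, Field reduction and linear sets in finite geometry, \emph{Contemp. Math.} 632 (2015), 271--293.

\bibitem{LP} L. Lov\'asz and M. D. Plummer, \emph{Matching Theory}, North-Holland, 1986.

\bibitem{NPSZ} V. Napolitano, O. Polverino, P. Santonastaso and F. Zullo, Classifications and constructions of minimum size linear sets, arXiv:2201.02003.

\bibitem{NOOS} E. Nazarewicz, M. O'Brien, M. O'Neill and C. Staples, Equality in Pollard's theorem on set addition of congruence classes, \emph{Acta Arith.} 127 (2007), 1--15.

\bibitem{Pollard} J. M. Pollard, A generalisation of the theorem of Cauchy and Davenport, \emph{J. London Math. Soc.} (2) 8 (1974), 460--462.

\bibitem{Polverino} O. Polverino, Linear sets in finite projective spaces, \emph{Discrete Math.} 310 (2010), 3096--3107.

\bibitem{VZ} G. Van de Voorde and F. Zullo, On the weight distribution of linear sets with complementary weights and related constructions, arXiv:2511.20057.

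\end{thebibliography}

\end{document}
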